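# Short proofs for Frege's election method: one formula for all the invariant polygons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conze, Janson and Öberg recently proved three theorems on Frege's election method: a sharp discrepancy theorem, the existence of a polytopal attractor, and a classification of the invariant polygons for three parties. We give short, self-contained proofs of all three at full strength. The main simplification is in the classification. A single formula gives the polygon for all parameters, and the stability walls are read off from the shortest vectors of one coset of $2\mathbb Z^2$. The formula also proves, for positive votes, their conjecture that the polygon varies continuously across Farey cells.

## 1. Introduction

### 1.1 The theorems

Let $\mathbf p=(p_1,\dots,p_m)$ be a positive vector of votes with sum 1, and let $H=\{x\in\mathbb R^m:\sum x_i=0\}$. In the state $x\in H$, the *scores* are the coordinates of $x+\mathbf p$. A candidate with maximal score wins and pays one unit. This defines the multi-valued map
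$$T(x)=\{x+\mathbf p-\mathbf e_i:\ x_i+p_i=\max_j(x_j+p_j)\}.$$

An *orbit* is any sequence with $x(n+1)\in T(x(n))$. A set $X$ is *invariant* if $TX=X$. A measure $\nu$ is invariant if $T$ is single-valued $\nu$-almost everywhere and $T_*\nu=\nu$. We call $\mathbf p$ *ergodic* if its coordinates are linearly independent over $\mathbb Q$. Write $z(n)$ for an orbit with $z(0)=0$, and put $h_m=1+\frac12+\dots+\frac1m$.

**Theorem A (discrepancy).** *Let $m\ge2$ and $\varepsilon>0$.*

1. *For some $\mathbf p$, $j$ and $n$ we have $z_j(n)>h_m-1-\varepsilon$.*
2. *If $m\ge3$, then $\sup_{j,n}z_j(n)<h_m-1$ for every $\mathbf p$.*
3. *If $z_j(n)\ge h_m-1-\varepsilon$, the candidates can be relabelled so that $p_{k+1}\le C_m\varepsilon p_k$ for $2\le k<m$, where $C_m=2m(m-1)$.*

**Theorem B (attractor).** *For ergodic $\mathbf p$ there is a unique non-empty compact invariant set $K\subset H$. It absorbs every compact set in finite time. It is a finite union of full-dimensional polytopes with facets parallel to the hyperplanes $x_i=x_j$. Normalized Lebesgue measure on $K$ is the unique invariant probability measure on $H$. Every orbit has limit set $K$ and is equidistributed for this measure.*

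The third theorem needs some Farey terminology. All fractions are reduced. Two fractions $n/l$ and $n'/l'$ are *neighbours* if $|nl'-n'l|=1$. We use the following classical facts [6, §4.5], [7, Ch. III].

* **(F1)** A fraction strictly between neighbours $n/l$ and $n'/l'$ has denominator at least $l+l'$.
* **(F2)** Each $u/v\in(0,1)$ has exactly two neighbours with smaller denominator, its *parents* $a/b<u/v<c/d$. They satisfy $u=a+c$ and $v=b+d$. The Stern–Brocot *children* of $u/v$ are $(u+a)/(v+b)$ and $(u+c)/(v+d)$.
* **(F3)** If a non-degenerate parallelogram meets a planar lattice exactly in its four vertices, its sides form a basis of the lattice.

Let $m=3$, $\mathbf p=(p,q,r)$ and $\Delta=\{(p,q):0<q<p<r\}$. Put
$$\alpha=p-q,\qquad \beta=p+2q,\qquad I=[\alpha,\beta].$$
Then $\Delta$ is given by $0<\alpha<\beta$ and $\alpha+\beta<1$. The *Farey cell* of $u/v\in(0,\frac12]$ is the open convex set
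$$\mathcal R_{u/v}=\{(p,q)\in\Delta:\ a/b<\alpha<u/v<\beta<c/d\}.$$
By (F1),
$$\text{on }\mathcal R_{u/v},\text{ the only fraction in }I\text{ with denominator at most }v\text{ is }u/v.\tag{1}$$
So the cells are disjoint. Their closures cover $\Delta$, because a fraction of least denominator in $I$ has both parents outside $I$.

Call a fraction *even* or *odd* according to its denominator. The *guard* of $u/v\in(0,\frac12)$ is its parent of least odd denominator. It is unique: an odd fraction has one odd parent, and an even fraction in $(0,\frac12)$ has two, with different denominators. Consider the line
$$(v+\kappa)\alpha+(v-\kappa)\beta=2u,\qquad 
\kappa=\begin{cases}0&v\text{ even},\\ -b&v,b\text{ odd},\\ d&v,d\text{ odd}.\end{cases}\tag{2}$$
As we move along it from $(p,q)=(u/v,0)$ into $q>0$, the interval $I$ grows at both ends from the single point $u/v$. Let $\mathcal G_{u/v}$ be the closed segment traced until $I$ first contains the guard. These are the segments of [3, §11.8]: equation (2) reads $vp+\frac12(v-3\kappa)q=u$, and the upper endpoint is computed in §5.

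**Theorem C (planar classification).**

1. *On each Farey cell, the explicit compact polygon $\mathcal D$ in (7) below satisfies $T\mathcal D=\mathcal D$. If $\mathbf p$ is ergodic, then $\mathcal D=K$.*
2. *Each cell $\mathcal R_{u/v}$ is divided by finitely many disjoint chords (the walls) into open convex stability domains. On each domain, $\mathcal D$ has $4v+3$ vertices, they depend affinely on $(p,q)$, and the division of $\mathcal D$ into winner regions has constant combinatorial type. On a wall, $\mathcal D$ has $4v+2$ vertices.*
3. *The walls are exactly the non-empty intersections of the cells with the segments $\mathcal G_{u/v}$. Matching each odd fraction with its unique even child pairs off all fractions in $(0,\frac12)$. Paired segments have a common endpoint, and so form a triangle with base on $q=0$.*

### 1.2 Previous work

This form of Frege's method is due to Harrenstein, Lackner and Lackner [8]. It is the greedy rule for the chairman assignment problem. Coppersmith et al. [4] proved $z_j(n)\le h_m-1$, and Tijdeman's example [11] attains this bound with time-dependent votes.

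For a fixed tie rule, Adler et al. [1, 2] introduced the torus factor and obtained absorbing invariant tiles; [3, §2.5] reviews their results on polyhedral structure. Volk [12] proved finite-time stabilization for a larger class of piecewise translations. Güntürk and Thao [5] proved general tiling results up to null sets. Huang and Tian [9] treat rational votes with a fixed tie order.

Theorems A, B and C are the three main theorems of Conze, Janson and Öberg [3]. I know of no other proofs of them.

### 1.3 What is new

The contribution is the proofs. They use only (F1)–(F3), Weyl's equidistribution theorem and basic measure theory.

* **The polygon.** In [3, §§11.3–11.6] it is built cell by cell, by following a special orbit, sorting its points and matching boundary pieces. Here it is one formula, and invariance is checked without any Farey theory (§3). The formula also settles the continuity conjecture of [3, Remark 11.1] for positive votes.
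* **The walls.** In [3, §§11.7–11.9] candidate lines are listed in each cell and then followed from cell to cell. Here the walls are found globally, from the shortest vectors of a lattice coset (§5).
* **The attractor.** One coalescence identity replaces the eleven-step analysis of limit sets in [3, §7]. The observation that ties form an acyclic graph replaces the induction on generically perturbed polytopes (§2).
* **The discrepancy.** Sharpness follows in a few lines from Theorem B, and holds with ergodic votes. The rest of Theorem A comes from one telescoping sum (§6).

Several ideas are borrowed. From [3] I take the coordinates $\alpha,\beta$, the picture of a region between two zigzags in a strip, and the uniqueness of lifts near 0. Uniform return times are used as in [3, 12]. The telescoping sum condenses the argument of [3, 4]. Section 5 is in the spirit of the lattice proof of the three gap theorem [10].

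## 2. Proof of Theorem B

Let $\Lambda=H\cap\mathbb Z^m$ and let $\pi:H\to\mathbb T=H/\Lambda$ be the projection. Call points *congruent* if they have the same projection. The vectors $\mathbf p-\mathbf e_i$ are congruent, so $T$ projects to a rotation $R$ of $\mathbb T$. Since the winner regions are closed, $T$ maps compact sets to compact sets.

Now let $\mathbf p$ be ergodic. By Weyl's theorem every forward orbit of $R$ is equidistributed, and Haar measure is the only $R$-invariant probability measure. In particular,
$$\pi X=\mathbb T\quad\text{for every non-empty compact }X\text{ with }TX\subset X.\tag{3}$$
We also note that, for integers $c_i$,
$$\textstyle\sum c_i=0\ \text{ and }\ \sum c_ip_i\in\mathbb Z\quad\Longrightarrow\quad\text{all }c_i=0.\tag{4}$$
Indeed, if $\sum c_ip_i=M=\sum Mp_i$, then every $c_i$ equals $M$, so $M=0$.

**The attractor.** Let
$$S=\{x\in H:\text{ all }x_i\ge\tfrac1m-1\},\qquad U=\{x\in H:\text{ all }x_i<\tfrac1m\}.$$
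The simplex $S$ is compact, and $U$ is a non-empty open subset of it. A winning score is at least $1/m$, so every $x'\in Tx$ satisfies $x_i'\ge\min(x_i+p_i,\frac1m-1)$. Hence $TS\subset S$, and $S$ absorbs every compact set in finite time.

A point $x\in U$ is congruent to no other point $y\in S$. Indeed, the integers $y_i-x_i$ exceed $-1$ and sum to 0.

By compactness there is an $N$ such that every orbit of $R$ visits $\pi U$ at one of the times $0,\dots,N$. At that time, all orbits starting from congruent points of $S$ are at the same point of $U$. Therefore
$$T^Nx=T^Ny\quad\text{whenever }x,y\in S\text{ are congruent.}\tag{5}$$

Put $K=T^NS$. By (3) and (5), $T^NX=K$ for every non-empty compact $X\subset S$ with $TX\subset X$. Taking $X=TS$ gives $TK=K$. Every non-empty compact invariant set $X$ lies in $S$, by absorption, so $X=T^NX=K$. The set $K$ absorbs compact sets because $S$ does. We also record that $\overline U\subset K$, since $K$ is closed, $K\subset S$ and $\pi K=\mathbb T$.

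**The polytopes.** For a word $\omega\in\{1,\dots,m\}^n$, let $C_\omega$ be the set of states from which $\omega$ is an admissible sequence of winners. It is defined by finitely many inequalities of the form $x_i-x_j\ge c$.

**Lemma 1.** *If $C_\omega$ is non-empty, it has non-empty interior.*

*Proof.* Follow $\omega$ from some $x\in C_\omega$. Draw an arrow $i\to j$ whenever $i$ wins a round $t$ in a tie with $j\ne i$. In that case $x_i-x_j+t(p_i-p_j)\in\mathbb Z$.

Suppose there is a simple directed cycle $j_1\to j_2\to\dots\to j_1$, with arrows from rounds $t_1,t_2,\dots$. Summing around it gives $\sum_a(t_a-t_{a-1})p_{j_a}\in\mathbb Z$, with cyclic indices. By (4), $t_1=t_2$. This is impossible, since a round has only one winner.

So the graph is acyclic, and there is $y\in H$ with $y_i>y_j$ for every arrow $i\to j$. For small $\varepsilon>0$, the point $x+\varepsilon y$ satisfies all the defining inequalities strictly. ∎

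Choose $c$ so large that the polytope $Q=\{x\in H:\text{ all }x_i-x_j\le c\}$ contains $K$ in its interior. Choose $n$ with $T^nQ\subset K$, and put $\tau_\omega=\sum_t(\mathbf p-\mathbf e_{\omega_t})$. Then
$$K=T^nK\subset\bigcup_{\omega:\ C_\omega\cap K\neq\emptyset}\bigl((Q\cap C_\omega)+\tau_\omega\bigr)\subset T^nQ\subset K.$$
Each $C_\omega$ in this union is convex, has interior by Lemma 1, and meets the interior of $Q$. So $Q\cap C_\omega$ is a full-dimensional polytope, and its facets have the required directions.

**The measure.** By (5), each fibre of $\pi:K\to\mathbb T$ has the form $T^Nx$ with $x\in S$. This is a single point unless $x$ lies in one of finitely many hyperplanes. Since $\pi$ preserves volume locally, normalized Lebesgue measure $\lambda$ on $K$ projects to Haar measure, and it is the only probability measure on $K$ that does so.

Each of the following measures is carried by $K$ and projects to Haar measure, and therefore equals $\lambda$.

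* The measure $T_*\lambda$. It is well defined because ties form a null set.
* Any invariant probability measure $\nu$. It is carried by $K$ because $\nu(X)\le\nu(T^nX)\le\nu(K)$ for every compact $X$ and large $n$.
* Any weak limit point of the empirical measures of an orbit. Here we use that the orbit eventually stays in $K$.

So $\lambda$ is the unique invariant probability measure, and by compactness every orbit is equidistributed for it. The limit set of an orbit lies in $K$ and contains the support of $\lambda$. That support is $K$, since the polytopes are full-dimensional. ∎

## 3. The polygon: proof of Theorem C(1)

In this section we assume only $0<q\le p\le r$. Put
$$\sigma=\alpha+\beta=2p+q,\qquad\delta=\beta-\alpha=3q,\qquad\text{so that }0<\delta\le\sigma\le1.$$
With $s=x+\mathbf p$, use the affine coordinates $\xi=s_1-s_3$ and $\eta=2s_2-s_1-s_3$ on $H$. Since $\eta-\xi=2(s_2-s_1)$ and $\eta+\xi=2(s_2-s_3)$, the map $T$ is as follows.

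| Winner | Region | Translation |
|---|---|---|
| 1 | $\xi\ge0,\ \eta\le\lvert\xi\rvert$ | $(\sigma,\delta)-(2,0)$ |
| 2 | $\eta\ge\lvert\xi\rvert$ | $(\sigma,\delta)-(1,3)$ |
| 3 | $\xi\le0,\ \eta\le\lvert\xi\rvert$ | $(\sigma,\delta)$ |

The lattice $\Lambda$ is generated by $(2,0)$ and $(1,3)$. Define
$$F(\xi)=\min_{k,j\in\mathbb Z,\ k\ge0}\bigl(k\delta+|\xi-k\sigma+2j|\bigr),\qquad G(\xi)=\delta+F(\xi-\sigma),\tag{6}$$
and
$$\boxed{\ \mathcal D=\{(\xi,\eta):\ \sigma-2\le\xi\le\sigma,\quad G(\xi+1)-3\le\eta\le G(\xi)\}.\ }\tag{7}$$

The function $G$ is the same minimum as $F$, taken over $k\ge1$. Hence
$$F(\xi)=\min\bigl(G(\xi),\operatorname{dist}(\xi,2\mathbb Z)\bigr).\tag{8}$$
In particular $0\le F\le1$ and $0<G\le2$, and only terms with $k\le1/\delta$ matter in (6). Both functions are 2-periodic and piecewise linear with slopes $\pm1$. So $\mathcal D$ is a compact polygon with the origin in its interior. It equals $E+(\sigma,\delta)$, where
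$$E=\{(\xi,\eta):\ -2\le\xi\le0,\quad F(\xi+1)-3\le\eta\le F(\xi)\}.$$

**Proposition 2.** *For all $0<q\le p\le r$ we have $T\mathcal D=\mathcal D$.*

*Proof.* If $\sigma-2\le\xi<-1$, the term $k=j=1$ gives $G(\xi)\le\delta+\xi-\sigma+2\le\xi+2<|\xi|$. With (8), this shows that
$$F(\xi)=\min(G(\xi),|\xi|)\qquad\text{for all }\xi\in[\sigma-2,\sigma].$$

Let $(\xi,\eta)\in\mathcal D$. If 1 or 3 wins, then $\eta\le|\xi|$, so
$$F(\xi+1)-3\le G(\xi+1)-3\le\eta\le F(\xi).$$
Thus $(\xi-2,\eta)\in E$ if 1 wins, and $(\xi,\eta)\in E$ if 3 wins.

If 2 wins, then $|\xi|\le\eta\le G(\xi)$, which forces $|\xi|\le1$ by the first line of the proof. Also $F(\xi)-3\le\eta-3<0\le F(\xi-1)$. Thus $(\xi-1,\eta-3)\in E$. This proves $T\mathcal D\subset\mathcal D$.

For the converse, let $\Gamma$ be the graph of $G$. The translates of $\mathcal D$ by multiples of $(2,0)$ tile the band between $\Gamma$ and $\Gamma-(1,3)$. The translates of this band by multiples of $(1,3)$ tile the plane. So every point is congruent to a point of $\mathcal D$, and an interior point $P$ of $\mathcal D$ is congruent to no other point of $\mathcal D$.

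Given such a $P$, choose $P'\in\mathcal D$ congruent to $P-(\sigma,\delta)$. Its images lie in $\mathcal D$ and are congruent to $P$, so they equal $P$. The compact set $T\mathcal D$ therefore contains the interior of $\mathcal D$, and hence all of $\mathcal D$. ∎

For ergodic $\mathbf p$, uniqueness in Theorem B gives $\mathcal D=K$. This proves C(1).

**Corollary 3.** *The invariant polygon $\mathcal D$ varies continuously, in the Hausdorff metric, on the whole region $0<q\le p\le r$.*

*Proof.* Locally in $(\xi,p,q)$, the function $F$ is the minimum of finitely many continuous functions. ∎

The polygon constructed in [3] is continuous on each cell and equals $K$ at the ergodic parameters, which are dense. It therefore coincides with (7). So Corollary 3 shows that the limits from adjacent cells agree, as conjectured in [3, Remark 11.1].

## 4. The vertices: proof of Theorem C(2)

Let $(p,q)\in\mathcal R_{u/v}$. Call the local minima of $F$ *valleys*, its local maxima *peaks*, and both *corners*.

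The term $(k,j)$ in (6) has a V-shaped graph with tip $(k\sigma-2j,k\delta)$. The valleys are exactly the tips that lie strictly below all the other V's. The tip $(k,j)$ lies on or above a different V, say $(k',j')$, if and only if
$$(k-k')\delta\ge|(k-k')\sigma-2(j-j')|,\qquad\text{that is,}\qquad k>k'\ \text{ and }\ \frac{j-j'}{k-k'}\in I.$$
By (1), such a pair with $k'\ge0$ exists exactly when $k\ge v$. Hence **the valleys are the tips with $0\le k<v$**, and $F$ has $v$ valleys and $v$ peaks per period.

The valleys have distinct abscissae throughout the connected cell, so their order is constant. The peak between consecutive valleys $(k,j)$ and $(k',j')$ is given by
$$\xi-\eta=2(k\alpha-j),\qquad \xi+\eta=2(k'\beta-j').\tag{9}$$
A valley satisfies (9) with $(k',j')=(k,j)$. So the corners can be listed as $(\xi_i,\eta_i)$, $i\in\mathbb Z$, with coordinates affine on the cell and
$$\xi_0=0,\qquad \xi_i<\xi_{i+1},\qquad \xi_{i+2v}=\xi_i+2.$$
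For $0<i<2v$ the function $\xi_i$ is not constant. Indeed, since $v\ge2$, the corresponding $k$ and $k'$ in (9) are not both zero.

Define the *walls* to be the non-empty sets $\{\xi_i=1\}$, $0<i<2v$, in the cell. They are finitely many disjoint chords. Their complement is the disjoint union of the open convex sets $\{\xi_i<1<\xi_{i+1}\}$, and the non-empty ones are the *stability domains*.

The top of $E$ is the graph of $F$ over $[-2,0]$, which has $2v+1$ vertices. The bottom of $E$ is a translate of the graph over $[-1,1]$. Counting its endpoints, it has $2v+2$ vertices on a domain and $2v+1$ on a wall. The totals are $4v+3$ and $4v+2$. On the domain $\{\xi_i<1<\xi_{i+1}\}$ we have $F(\pm1)=\eta_i+(-1)^i(1-\xi_i)$, so all the vertices are affine there.

It remains to consider the three rays $\eta=\xi\ge0$, $\eta=-\xi\ge0$ and $\xi=0\ge\eta$ that separate the winner regions.

* A top vertex of $\mathcal D$ has $\eta>0$ and satisfies (9) with $1\le k,k'\le v$. By (1), both right-hand sides are non-zero, so the vertex lies on no ray.
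* The bottom vertices have $\eta<0$, and one of them has $\xi=0$ exactly when 1 is a corner of $G$. Since $G(1)\le\delta+1-\sigma<1$, (8) gives $F=G$ near 1. So this happens exactly on a wall, which is the definition of walls used in [3].

By continuity, throughout a domain each vertex stays in the same open winner region and each ray crosses the same edge. This proves C(2). ∎

## 5. The walls: proof of Theorem C(3)

We must decide for which $(p,q)\in\Delta$ the point 1 is a corner of $F$.

### Shortest vectors

For $g=(l,n)\in\mathbb R^2$ put $l(g)=l$ and
$$A(g)=n-l\alpha,\qquad B(g)=l\beta-n,\qquad \|g\|=\max(|A(g)|,|B(g)|).$$
Since $A+B=l\delta$, this is a norm, and it equals $\max(A,B)$ when $l\ge0$.

Identify a fraction $n/l$ with the primitive vector $(l,n)$, $l>0$. *Sums and differences of fractions below are vector operations.* Two fractions are neighbours exactly when they form a basis of $\mathbb Z^2$. A fraction lies in $I$ if $A,B\ge0$, to the left of $I$ if $A<0<B$, and to the right of $I$ if $B<0<A$.

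Let $\mathcal G^\circ$ denote a segment $\mathcal G$ without its endpoints. For $q>0$, definition (2) now reads as follows.

* If $g$ is even, then $(p,q)\in\mathcal G_g^\circ$ if and only if $A(g)=B(g)$ and the guard of $g$ is outside $I$.
* If $w$ is odd with guard $f$, put $f^*=f$ when $f$ is the right parent and $f^*=-f$ when it is the left parent. Then $(p,q)\in\mathcal G_w^\circ$ if and only if $A(w+f^*)=B(w-f^*)$ and $f$ is outside $I$.

Let $\mathcal C=(0,1)+2\mathbb Z^2$. Substituting $(l,n)=(2k,2j+1)$ in (6) gives
$$F(1+\varepsilon)=\min_{g\in\mathcal C,\ l(g)\ge0}\max\bigl(A(g)+\varepsilon,\ B(g)-\varepsilon\bigr).$$
As $\mathcal C=-\mathcal C$, the number $\rho=F(1)$ is the least norm in $\mathcal C$. Since $\rho\le\delta+1-\sigma<1$, no shortest vector has $l=0$. Call the shortest vectors with $l>0$ *minimizers*. They are even fractions, because dividing a vector of $\mathcal C$ by the gcd of its coordinates keeps it in $\mathcal C$.

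For small $\varepsilon$ only the minimizers matter. A minimizer contributes $\rho+\varepsilon$, $\rho-\varepsilon$ or $\rho+|\varepsilon|$, according as $A>B$, $A<B$ or $A=B$. Therefore:

* 1 is a valley if and only if there is only one minimizer and it has $A=B$.
* 1 is a peak if and only if one minimizer has $A>B$ and another has $A<B$.

**Lemma 4.** *The point 1 is a valley if and only if $(p,q)\in\mathcal G_g^\circ$ for some even $g\in(0,\frac12)$.*

*Proof.* Let $g$ be an even fraction with $A(g)=B(g)$. This means that $g$ is the midpoint $\sigma/2\in(0,\frac12)$ of $I$. Let $f$ be its guard and $f'$ its other parent. We show that $g$ is the only minimizer if and only if $f\notin I$.

Suppose $f\in I$. Then $f'\in I$ too, since $f'$ has the larger denominator and so is closer to $g$. Thus $A$ and $B$ are non-negative on both parents, and $\|f-f'\|\le\|f+f'\|=\|g\|$. The vector $f-f'=g-2f'$ lies in $\mathcal C\setminus\{\pm g\}$, so $g$ is not the only minimizer.

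Suppose $f\notin I$, so that $A(f)$ and $B(f)$ have opposite signs. Up to sign, every vector of $\mathcal C\setminus\{\pm g\}$ is $ig+jf$ with $i\ge1$ and $(i,j)\ne(1,0)$. On such a vector one of $A,B$ exceeds $\|g\|$. ∎

**Lemma 5.** *The point 1 is a peak if and only if $(p,q)\in\mathcal G_w^\circ$ for some odd $w\in(0,\frac12)$.*

*Proof.* Suppose $(p,q)\in\mathcal G_w^\circ$, and put $e=f^*$. Since $w$ is interior to $I$ and its guard is outside $I$,
$$A(w)>0,\qquad B(w)>0,\qquad A(e)>0>B(e).\tag{10}$$
Let $\rho'=A(w+e)=B(w-e)$. The vectors $w\pm e$ are even fractions. By (10), $B(w+e)<\rho'$ and $A(w-e)<\rho'$, so both have norm $\rho'$.

Up to sign, every vector of $\mathcal C=w+e+2\mathbb Z^2$ is $iw+je$ with $i,j$ odd and $i\ge1$. By (10), it has $A\ge\rho'$ if $j>0$ and $B\ge\rho'$ if $j<0$. So $w\pm e$ are minimizers, and 1 is a peak.

Conversely, let $g,g'$ be minimizers with $A(g)>B(g)$ and $A(g')<B(g')$. Since $A+B>0$ on both,
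$$A(g)=\rho>|B(g)|,\qquad B(g')=\rho>|A(g')|.$$
So $\pm g,\pm g'$ lie in the relative interiors of four different sides of the ball $\{\|\cdot\|\le\rho\}$. Apart from its vertices, the parallelogram with these four vertices lies in the open ball, which contains no point of $\mathcal C$. By (F3), the vectors
$$w=\tfrac12(g+g'),\qquad e=\tfrac12(g-g')$$
form a basis of $\mathbb Z^2$. They satisfy (10), and $|l(e)|<l(w)$. The coprime integers $l(w)$ and $l(e)$ have even sum, so both are odd.

Thus $w$ is an odd fraction in $I\subset(0,1)$, and by (F2) one of $\pm e$ is its odd parent $f$. By (10), either $f=e$ lies to the right of $I$, or $f=-e$ lies to the left of $I$. In both cases $e=f^*$, $f\notin I$ and $A(w+f^*)=B(w-f^*)$.

It remains to check that $w<\frac12$. The inequality $A(g')<B(g')$ says that $g'<\sigma/2<\frac12$. By (F1), $\frac12$ is not strictly between the neighbours $g'$ and $w$. Also $w\ne\frac12$, since $w$ is odd. ∎

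### The endpoints

Let $w\in(0,\frac12)$ be odd with guard $f$. Its unique even child is $g=w+f$. The parents of $g$ are $w$ and $f$, so $g$ also has guard $f$. Conversely, an even $g$ with guard $f$ arises in this way from exactly one $w$, its other parent. By (F1) these operations stay in $(0,\frac12)$, so they pair off the fractions in that interval.

If $f$ is the left parent, both $\mathcal G_w$ and $\mathcal G_g$ end on the line $A(f)=0$. On this line their equations, $A(w-f)=B(w+f)$ and $A(g)=B(g)$, coincide. If $f$ is the right parent, both end on $B(f)=0$, where $A(w+f)=B(w-f)$ coincides with $A(g)=B(g)$. So the two segments have a common endpoint.

At that point $g$ is the midpoint of $I$ and $f$ is an endpoint of $I$. Since $l(g)>2l(f)$,
$$3q=\delta=\frac{2}{l(f)\,l(g)}<\frac1{l(f)^2}.$$
Hence $I$ contains no fraction with denominator smaller than $l(f)$. A fraction of least denominator is then an endpoint of $I$, so by (1) this point lies in no cell. The lower endpoints have $q=0$ and lie in no cell either.

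Consequently, every non-empty intersection of a segment with a cell is a full chord of that cell. By Lemmas 4 and 5 it is covered by the finitely many walls of the cell, so it equals one of them. By the same lemmas every wall meets such a chord, and it equals that chord because walls are disjoint. This proves C(3). ∎

## 6. Proof of Theorem A

**Part (1).** We show by induction on $m$ that an ergodic $\mathbf p$ works, with $j=1$. By Theorem B it suffices to find a point of $K$ whose first coordinate exceeds $h_m-1-\varepsilon$. From §2,
$$x^*=(\tfrac1m,\dots,\tfrac1m,\tfrac1m-1)\in\overline U\subset K$$
for every ergodic $\mathbf p$. This settles $m=2$.

For $m>2$, take ergodic votes $\mathbf p'$ for $m-1$ candidates, and $n$ with $z_1'(n)>h_{m-1}-1-\varepsilon$. The orbit $z'$ has no ties, by (4). With votes $(\mathbf p',0)$, the orbit of $x^*$ is $x^*+(z'(t),0)$, since the last candidate has negative score. It has a strict winner in every round, and its first coordinate at time $n$ exceeds $h_m-1-\varepsilon$.

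The finitely many strict inequalities up to time $n$ persist for a positive ergodic $\mathbf p$ close to $(\mathbf p',0)$. For such $\mathbf p$ the orbit of $x^*$ stays in $K$, which completes the induction.

**Parts (2) and (3).** Fix $n$ and relabel so that $j=1$. Let $2,\dots,M$ be the other candidates who win at least once in rounds $1,\dots,n$. Number them so that their last wins occur at times $t_2>\dots>t_M$, and put $t_1=n$. For $k\le M$ define
$$\mu_k=\frac1k\Bigl(1-\sum_{i>k}z_i(t_k)\Bigr).$$
Then $\mu_1=1+z_1(n)$. Also $\mu_M\le1/M$, since the candidates $i>M$ never win. For $k\ge2$, $\mu_k$ is the mean score of candidates $1,\dots,k$ in round $t_k$, so it is at most the winning score $W_k$ of that round.

For $k<M$, no candidate $i>k$ wins in the rounds $(t_{k+1},t_k]$. Hence
$$k\mu_k=(k+1)\mu_{k+1}-(W_{k+1}-1)-(t_k-t_{k+1})\sum_{i>k}p_i.$$
Equivalently,
$$\mu_k-\mu_{k+1}=\frac{1-D_k}{k},\qquad D_k:=(W_{k+1}-\mu_{k+1})+(t_k-t_{k+1})\sum_{i>k}p_i,$$
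where both terms of $D_k$ are non-negative. Summing over $k$ gives
$$z_1(n)\le h_M-1-\sum_{k<M}\frac{D_k}k\le h_m-1.\tag{11}$$

Suppose $z_1(n)\ge h_m-1-\varepsilon$. If $C_m\varepsilon\ge1$, part (3) follows by sorting the votes. Otherwise $\varepsilon<1/m$, so (11) forces $M=m$ and $D_k\le k\varepsilon$.

Let $2\le k<m$. The score of candidate $k$ is at most $W_{k+1}\le\mu_{k+1}+D_k$ in round $t_{k+1}$, and at least $\mu_k$ in round $t_k$. It grows by at most $p_k$ per round, so
$$(t_k-t_{k+1})p_k\ge\mu_k-\mu_{k+1}-D_k=\frac{1-(k+1)D_k}{k}\ge\frac1{2k}.$$
On the other hand, $(t_k-t_{k+1})p_{k+1}\le D_k\le k\varepsilon$. Thus $p_{k+1}\le2k^2\varepsilon p_k\le C_m\varepsilon p_k$, which proves part (3).

Finally, let $m\ge3$. By (11) the supremum in part (2) is at most $h_m-1$. If equality held, part (3) would give $\min_ip_i\le C_m\varepsilon$ for every $\varepsilon>0$, contradicting positivity. Part (2) also holds if zero votes are allowed: a candidate with no votes never wins and can be deleted, and (11) then gives the bound $h_{m-1}-1$. ∎
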